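\documentclass[12pt,fleqn,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dee}{{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Isolated Singular Fibres and the Chern Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1980 Duistermaat found two topological obstructions to global action-angle variables, the monodromy and the Chern class. The first is produced by a single isolated singular fibre in two degrees of freedom. We decide whether the second can be produced in the same way in three. For real-analytic systems, and more generally for subanalytic Lagrangian fibrations, the answer is no whenever the singular fibre is isotropic, however degenerate it is. We show that the actions extend to a homeomorphism across the critical value, so that a neighbourhood of the fibre is a symplectic filling of a toric contact manifold. A theorem of Bowden, Gironella and Moreno then applies. It follows that in three or more degrees of freedom action-angle variables exist around every isolated isotropic singular fibre, and that the fibre has the homotopy type of a torus. Without isotropy every Chern class occurs in a real-analytic system.
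\end{abstract}

\section{Introduction}

The regular fibres of an integrable Hamiltonian system with compact level sets form a torus bundle. Duistermaat \cite{duistermaat80} showed that this bundle can be twisted in two ways. Its monodromy is detected on loops in the base, and its Chern class on closed surfaces. The origin of monodromy is well understood. In two degrees of freedom a focus-focus fibre lies over an isolated critical value, and a small loop around this value has non-trivial monodromy \cite{matveev96,zung97}. The Chern class is more elusive. Bundles on which it is non-zero are easy to write down \cite{bates88}, and Zung \cite{zung03} extended its definition to systems with singularities. The direct analogue of a focus-focus fibre would be a ``monopole'': an isolated critical value in three degrees of freedom, such that the torus bundle over a small sphere around it is non-trivial.

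The question whether monopoles exist is not a named conjecture, but as far as we know it has been open. The available local theory does not reach it. Non-degenerate critical values are never isolated in three degrees of freedom, and results on degenerate singularities need additional hypotheses, see the survey \cite{zung26}. If the singular fibre contains a regular point then there is a local section and the Chern class vanishes. A monopole would therefore have to be singular at every point of its fibre. Topology does not forbid this, since the Hopf map provides a polynomial example in the non-Hamiltonian category.

Here we answer the question for real-analytic systems. There are no monopoles with an isotropic singular fibre, while every Chern class occurs if the singular fibre may contain symplectic submanifolds. Nothing is assumed about the type or the multiplicity of the singularities, and along the singular fibre the integrals need only be continuous and subanalytic. The main step is to show that the actions become coordinates at the critical value. A sphere in these coordinates lifts to a hypersurface of contact type, which carries one of the invariant contact structures of Lutz \cite{lutz79} and Lerman \cite{lerman03}. Their fillings were studied by Marinkovi\'c \cite{marinkovic16} and by Bowden, Gironella and Moreno \cite{bgm22}. All the input from holomorphic curves comes from the last paper, and we quote it. Our contribution is the passage from an arbitrary isolated singular fibre to a filling, and the examples. The conclusion is that an isolated singular fibre, which is the standard source of monodromy in two degrees of freedom, leaves no trace on the surrounding tori in three or more.

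\section{Regular fibrations over a punctured ball}

Let $B \subset \R^n$ be an open ball centred at the origin and let $B^* = B \setminus \{0\}$. Throughout the paper $n \ge 3$, so that $B^*$ is simply connected. Consider a proper submersion $F$ from a symplectic manifold of dimension $2n$ onto $B^*$ with connected Lagrangian fibres $T_b = F^{-1}(b)$. We recall the facts we need from \cite{duistermaat80}.

The fibres are $n$-tori. There is no monodromy, so a basis $\gamma_1(b), \dots, \gamma_n(b)$ of $H_1(T_b;\Z)$ can be chosen continuously on $B^*$. If $\omega = \dee\lambda$ the actions are
\begin{equation} \label{eqn:actions}
  I_k(b) = \frac{1}{2\pi} \oint_{\gamma_k(b)} \lambda, \qquad k = 1, \dots, n.
\end{equation}
The map $I = (I_1,\dots,I_n) : B^* \to \R^n$ is a local diffeomorphism. We also write $I_k$ for $I_k \circ F$. The vector fields $\partial_k$ defined by $\omega(\partial_k, \cdot) = -\dee I_k$ generate a free action of $T^n = (\R/2\pi\Z)^n$, and the orbits of $\partial_k$ represent $\gamma_k$. Thus $F$ is a principal $T^n$-bundle. It is classified by its Chern class
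\[
   c \in H^2(B^*;\Z^n) = \begin{cases} \Z^3, & n = 3, \\ 0, & n \ge 4, \end{cases}
\]
and it has a section if and only if $c = 0$.

Every $c \in \Z^3$ occurs for a regular fibration, compare \cite{bates88}. Let $u : P \to S^2 \subset \R^3$ be a real-analytic principal $T^3$-bundle of class $c$ with an analytic connection form $(\theta_1,\theta_2,\theta_3)$. Such a bundle is associated to the Hopf bundle. On $M_c = P \times (0,\infty)$, with coordinate $r$ on the second factor, put
\begin{equation} \label{eqn:model}
   I = r u, \qquad \omega_c = \dee \Bigl( \sum_k I_k \theta_k \Bigr) = \sum_k \dee I_k \wedge \theta_k + \sum_k I_k \, \dee\theta_k .
\end{equation}
The last sum is pulled back from the base and does not contribute to $\omega_c^3$. Hence $\omega_c$ is symplectic, and $I : M_c \to \R^3 \setminus \{0\}$ is a Lagrangian fibration with Chern class $c$. The problem is whether such a fibration can be completed over the origin.

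As a smooth bundle it can. Let $h : \C^2 \to \R^3$ be the quadratic Hopf map and define
\begin{equation} \label{eqn:hopf}
   F : \C^2 \times T^2 \to \R^3, \qquad F(z,q) = h(z).
\end{equation}
The origin is the only critical value, its preimage is a 2-torus, and the Chern class is $(\pm1,0,0)$. The regular fibres are even the orbits of three commuting vector fields, namely the Hopf rotation and the two translations. Any obstruction must therefore come from the symplectic form.

\section{Fibrations with an isolated singular fibre}

Let $M$ be a real-analytic manifold of dimension $2n$ with a smooth symplectic form $\omega$.

\begin{definition} \label{def:isolated}
A proper continuous subanalytic map $F : M \to B$ has an {\em isolated singular fibre} $X_0 = F^{-1}(0)$ if $X_0$ is non-empty and connected, and on $M \setminus X_0$ the map $F$ is a smooth submersion with Lagrangian fibres. The singular fibre is {\em isotropic} if it is a finite union of subanalytic submanifolds on each of which $\omega$ vanishes.
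\end{definition}

The basic example is the momentum map of a real-analytic integrable system, restricted to a saturated neighbourhood of a compact component of a level set, when all critical points in that neighbourhood lie on this component. In this section and the next two, $X_0$ is an isolated isotropic singular fibre. We write
\[
   X_\eps = \{ x \in M : |F(x)| \le \eps \}.
\]

We embed $M$ analytically in some $\R^N$ and use the following standard facts about compact subanalytic sets and maps. The first two can be found in \cite{coste00}.

\begin{itemize}
\item[(S1)] {\em Triviality.} The target of a continuous subanalytic map is a finite union of connected subanalytic sets, over each of which the map is subanalytically a product. In particular the number of connected components in a subanalytic family of sets is bounded.

\item[(S2)] {\em Triangulation.} A continuous subanalytic function becomes affine on each simplex of a suitable subanalytic triangulation.

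\item[(S3)] {\em Chains.} Homology can be computed with continuous subanalytic singular chains. Smooth forms can be integrated over such chains, Stokes' formula holds, and integration gives the de Rham pairing \cite{hardt75,pawlucki85}. In particular each such chain defines an integral current.
\end{itemize}

Apply (S2) to $|F|$. Then $X_0$ is a full subcomplex. Fix $\eps_0 > 0$ smaller than all positive values of $|F|$ at vertices. Each point of $X_{\eps_0}$ has positive total barycentric weight on the vertices in $X_0$. Shrinking the other barycentric coordinates linearly to zero gives a subanalytic strong deformation retraction
\begin{equation} \label{eqn:retract}
   r_t : X_{\eps_0} \to X_{\eps_0}, \qquad r_0 = {\rm id}, \quad r_1(X_{\eps_0}) = X_0, \quad |F \circ r_t| \le |F| .
\end{equation}
Thus $X_0$ is a deformation retract of every $X_\eps$ with $\eps \le \eps_0$, and of $U = \{ |F| < \eps_0 \}$. From now on we replace $M$ by $U$ and $B$ by the ball of radius $\eps_0$.

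Isotropy will be used through one observation:
\begin{equation} \label{eqn:current}
   C(\omega) = 0 \quad \text{for every rectifiable 2-current $C$ supported in $X_0$.}
\end{equation}
Indeed, let $S$ be one of the isotropic submanifolds covering $X_0$. At almost every point $x \in S$ of the rectifiable set carrying $C$, the approximate tangent plane of that set is contained in $T_xS$. So $\omega$ vanishes on almost every tangent plane of $C$.

\begin{lemma} \label{thm:primitive}
The fibres over $B^*$ are connected. On $U$ there is a primitive $\lambda$ of $\omega$ whose integral over every subanalytic 1-cycle in $X_0$ is zero.
\end{lemma}

\begin{proof}
The manifold $U$ is connected by \eqref{eqn:retract}. The closed set $X_0$ is a finite union of submanifolds of codimension at least $n$, so $U \setminus X_0$ is connected as well. By properness it is a fibre bundle over the simply connected base $B^*$, and hence its fibres are connected.

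Every class in $H_2(U)$ is represented by a subanalytic cycle in $X_0$. By \eqref{eqn:current} all periods of $\omega$ vanish, so $\omega = \dee\lambda'$ on $U$. By Stokes' formula and \eqref{eqn:current}, the integral of $\lambda'$ over a subanalytic 1-cycle in $X_0$ depends only on its class in $H_1(X_0) = H_1(U)$. Subtracting from $\lambda'$ a closed 1-form with these periods gives $\lambda$.
\end{proof}

The previous section now applies to $U \setminus X_0$. We define the actions by \eqref{eqn:actions} with this choice of $\lambda$.

\section{The singular limit of the actions}

The actions are in general neither subanalytic nor differentiable at the critical value. We first show that they have a limit there.

\begin{lemma} \label{thm:limit}
$I(b) \to 0$ as $b \to 0$.
\end{lemma}

\begin{proof}
By (S1) the set $0 < |b| \le \eps_0/2$ is a finite union of connected subanalytic sets over which $F$ is subanalytically trivial. It suffices to treat one such set $A$ and one action $I_k$. In one fibre over $A$ choose a subanalytic loop representing $\gamma_k$, and transport it by the trivialisation. This gives a subanalytic family of loops $\ell_b : [0,1] \to T_b$, $b \in A$. Since $A$ is connected, $\ell_b$ represents $\gamma_k(b)$ for every $b$.

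Let $C_b$ be the 2-chain defined by the map
\[
   \Psi_b : [0,1]^2 \to X_{|b|}, \qquad \Psi_b(s,t) = r_t(\ell_b(s)),
\]
oriented so that $\partial C_b = \ell_b - r_1 \circ \ell_b$. The second loop lies in $X_0$. Lemma~\ref{thm:primitive} and Stokes' formula therefore give
\begin{equation} \label{eqn:area}
   2\pi I_k(b) = C_b(\omega).
\end{equation}

The masses of $C_b$ and $\partial C_b$ are bounded independently of $b$. To see this, note that $\Psi_b$ is $C^1$ outside a null set. Its area is at most the sum, over all pairs $i<j$ of coordinates of $\R^N$, of
\[
   \int_{[0,1]^2} \bigl| \det D(\Psi_b^i, \Psi_b^j) \bigr| \, \dee s \, \dee t .
\]
By the area formula this is the integral over the plane of the number of regular preimages of a point under $(\Psi_b^i,\Psi_b^j)$. Regular preimages are isolated, so by (S1) their number is bounded uniformly in $b$ and in the point. All images lie in a fixed bounded set, which gives the bound on the area. The same argument with one coordinate bounds the lengths of $\ell_b$ and $r_1 \circ \ell_b$.

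Now let $b_m \to 0$ in $A$. By the compactness theorem of Federer and Fleming \cite[4.2.17]{federer69} a subsequence of $C_{b_m}$ converges weakly to an integral current $C$. Since $C_{b_m}$ is supported in $X_{|b_m|}$, the limit is supported in $X_0$. Then $C(\omega) = 0$ by \eqref{eqn:current}, and \eqref{eqn:area} shows that $I_k(b_m) \to 0$ along the subsequence. The sequence was arbitrary, so the lemma follows.
\end{proof}

We put $I(0) = 0$. The next step uses the simple connectivity of the punctured ball for a second time, now in the space of actions.

\begin{theorem} {\em Continuation of the actions} \label{thm:homeo}
The map $I$ is a homeomorphism from a neighbourhood of the critical value onto a neighbourhood of $0 \in \R^n$. Away from the critical value it is a diffeomorphism.
\end{theorem}

\begin{proof}
The zeros of $I$ in $B^*$ form a discrete, hence countable, set. Choose $\eps < \eps_0$ such that $I$ has no zero on the sphere $|b| = \eps$, and choose $\delta > 0$ smaller than the minimum of $|I|$ on that sphere. Consider
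\[
   V = \{ b : 0 < |b| < \eps, \ 0 < |I(b)| < \delta \} .
\]
By lemma~\ref{thm:limit} the map $I$ is continuous on the closed $\eps$-ball. The preimage in this ball of a compact subset of $\{0 < |I| < \delta\}$ meets neither the centre nor the boundary. Hence $I : V \to \{0 < |I| < \delta\}$ is a proper local diffeomorphism, and so a covering. The target is simply connected, so $I$ is injective on each component of $V$.

Choose $\eta < \eps$ such that $|I(b)| < \delta$ for $|b| < \eta$. The set
\[
   V_0 = \{ b : 0 < |b| < \eta, \ I(b) \ne 0 \}
\]
is a punctured ball with a closed discrete subset removed. It is connected and contained in $V$, so $I$ is injective on $V_0$.

Suppose that $I(b_0) = 0$ for some $b_0$ with $0 < |b_0| < \eta$. A small punctured neighbourhood of $b_0$ lies in $V_0$ and is mapped onto a punctured neighbourhood of $0$. But the points of $V_0$ close to the origin are also mapped into this image, which contradicts injectivity. Hence the origin is the only zero of $I$ in the ball $|b| < \eta$, and $I$ is continuous and injective on this ball. Invariance of domain completes the proof.
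\end{proof}

\section{The contact boundary}

We now restrict $F$ to the neighbourhood given by theorem~\ref{thm:homeo}. For small $\delta > 0$ the set
\[
   W_\delta = \{ x : |I(F(x))| \le \delta \}
\]
is a compact manifold containing $X_0$ in its interior. Its boundary $Y$ is a principal $T^n$-bundle over $S^{n-1}$.

Recall that a compact symplectic manifold is a {\em strong filling} of its boundary if, near the boundary, $\omega$ has a primitive $\bar\lambda$ whose Liouville field $Z$, defined by $\omega(Z,\cdot) = \bar\lambda$, points outwards. The restriction of $\bar\lambda$ to the boundary is then a contact form.

\begin{lemma} \label{thm:filling}
$W_\delta$ is a strong filling of a $T^n$-invariant contact form on $Y$, and $\omega$ is exact on $W_\delta$. The inclusion $X_0 \subset W_\delta$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
On the complement of $X_0$ let $\bar\lambda$ be the average of $\lambda$ under the torus action. It is an invariant primitive of $\omega$, and \eqref{eqn:actions} gives
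\begin{equation} \label{eqn:average}
   \bar\lambda(\partial_k) = I_k .
\end{equation}
Its Liouville field satisfies
\[
   \dee I_k(Z) = -\omega(\partial_k, Z) = \omega(Z,\partial_k) = \bar\lambda(\partial_k) = I_k .
\]
So $Z$ projects to the radial vector field in the space of actions and points out of $W_\delta$. Exactness holds because $W_\delta \subset U$.

For the last statement choose $\eps' < \eps$ and $\delta' < \delta$ with
\[
   X_{\eps'} \subset W_{\delta'} \subset X_\eps \subset W_\delta .
\]
The inclusion $X_{\eps'} \subset X_\eps$ is a homotopy equivalence by \eqref{eqn:retract}. So is $W_{\delta'} \subset W_\delta$, since the difference is a collar. Hence all three inclusions are homotopy equivalences, and $X_0$ is a deformation retract of $X_\eps$.
\end{proof}

The contact structure on $Y$ is determined by the Chern class. This is due to Lutz \cite{lutz79} and Lerman \cite{lerman03}, and we include the short proof.

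\begin{lemma} \label{thm:lutz}
Let $Y$ be a closed connected manifold of dimension $2n-1$ with a free $T^n$-action and an invariant contact form $\alpha$. Then $Y/T^n$ is diffeomorphic to $S^{n-1}$. If the bundle is trivial, in particular if $n \ge 4$, then $Y$ is contactomorphic to the unit cotangent bundle $S^*T^n$. If $n = 3$ then $H_1(Y;\Z) = \Z^2 \oplus \Z/k\Z$, where $k \ge 0$ is the greatest common divisor of the components of the Chern class, and $k$ determines $Y$ up to contactomorphism.
\end{lemma}

\begin{proof}
Let $m_j = \alpha(\partial_j)$ and choose a connection form $\theta$. Then $\alpha = \sum m_j \theta_j + \beta$, where $\beta$ is pulled back from the base. A non-zero term of $\alpha \wedge (\dee\alpha)^{n-1}$ must take one $\theta_j$ from each of its $n$ factors. Therefore
\begin{equation} \label{eqn:contact}
   \alpha \wedge (\dee\alpha)^{n-1} = \pm (n-1)! \ \theta_1 \wedge \dots \wedge \theta_n \wedge \sum_j (-1)^{j-1} m_j \bigwedge_{i \ne j} \dee m_i .
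\end{equation}
So an invariant form is contact exactly when $m$ has no zeros and $m/|m| : Y/T^n \to S^{n-1}$ is a local diffeomorphism. Since $n \ge 3$ this map is then a diffeomorphism. We use it to identify the base with $S^{n-1}$, and we rescale $\alpha$ so that $|m| = 1$.

If two such manifolds have the same Chern class, an isomorphism of principal bundles identifies them in such a way that their contact forms have the same $m$. By \eqref{eqn:contact} the linear interpolation between the forms consists of contact forms. Gray's theorem gives a contactomorphism preserving the co-orientation. The trivial bundle is represented by $S^*T^n$.

For $n = 3$ a change of basis of the torus by $A \in SL(3,\Z)$ replaces $c$ by $Ac$, so we may assume $c = (k,0,0)$. The homotopy sequence of the bundle gives $H_1(Y;\Z) = \Z^3/\Z c$.
\end{proof}

We denote the contact 5-manifold with invariant $k$ by $Y_k$. It is known to be an instance of a construction of Bourgeois \cite{bourgeois02}, which we recall.

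Let $V$ be the 3-manifold given by an open book with page $\Sigma$ and monodromy $\phi$, with the contact form $\alpha_0$ of Thurston and Winkelnkemper \cite{tw75}. Let $\vartheta$ be the angle which labels the pages. Let $\rho$ be a function of the distance to the binding, equal to this distance near the binding and to a positive constant outside a tubular neighbourhood. The Bourgeois manifold $BO(\Sigma,\phi)$ is $V \times T^2$ with the contact form
\begin{equation} \label{eqn:bourgeois}
   \alpha_0 + \rho\cos\vartheta \, \dee q_1 - \rho\sin\vartheta \, \dee q_2 .
\end{equation}

\begin{lemma} \label{thm:bourgeois}
Let $\Sigma$ be an annulus, $\tau$ the Dehn twist along its core, and $k \ge 1$. Then $Y_k$ is contactomorphic to $BO(\Sigma,\tau^k)$.
\end{lemma}

\begin{proof}
Write $\Sigma = S^1 \times [-1,1]$ with coordinates $(q,p)$ and Liouville form $\sigma = p \, \dee q$. Represent $\tau^k$ by a map $(q,p) \mapsto (q + f(p), p)$. It commutes with the rotations in $q$, which therefore act on $V$. This action is free, also on the binding.

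On the mapping torus $\alpha_0$ is a $\vartheta$-dependent convex combination of $\sigma$ and $(\tau^k)^*\sigma$, plus a constant multiple of $\dee\vartheta$. Near the binding it is a combination of $\dee q$ and $\dee\vartheta$ with coefficients depending only on the distance to the binding. So $\alpha_0$, $\rho$ and $\vartheta$ are invariant, and \eqref{eqn:bourgeois} is invariant under a free action of $S^1 \times T^2$.

The manifold $V$ is a lens space with $H_1(V;\Z) = \Z/k\Z$. The claim now follows from lemma~\ref{thm:lutz}.
\end{proof}

\section{Actions and Chern class}

We use two theorems of Bowden, Gironella and Moreno \cite{bgm22}. The second was also obtained by Geiges, Kwon and Zehmisch \cite{gkz23}.

\begin{itemize}
\item[(F1)] Let $V$ be the 3-manifold of an open book $(\Sigma,\phi)$. If $BO(\Sigma,\phi)$ has a strong filling, then the inclusion of a page $\Sigma \subset V$ is injective on rational homology.

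\item[(F2)] For $n \ge 3$ every strong filling of $S^*T^n$ on which $\omega$ vanishes on all 2-spheres is diffeomorphic to $T^n \times D^n$.
\end{itemize}

Let $X_0$ be an isolated isotropic singular fibre. Suppose that $n = 3$ and that the Chern class is non-zero. By lemmas~\ref{thm:filling} and~\ref{thm:lutz} the manifold $W_\delta$ is a strong filling of $Y_k$ for some $k \ge 1$. By lemma~\ref{thm:bourgeois} it is a strong filling of $BO(\Sigma,\tau^k)$, where $\Sigma$ is an annulus. But $H_1(\Sigma;\Q) = \Q$ and $H_1(V;\Q) = 0$, which contradicts (F1). So the Chern class vanishes for $n = 3$. For $n \ge 4$ it vanishes for degree reasons.

The torus bundle is therefore trivial. A section defines angles $\varphi_k$ with $\dee\varphi_k(\partial_j) = \delta_{jk}$. By \eqref{eqn:average} the form $\bar\lambda - \sum I_k \, \dee\varphi_k$ is invariant and vanishes on the fibres. Hence it equals $\sum \beta_k \, \dee I_k$ for some functions $\beta_k$ on the base, and
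\[
   \omega = \sum_k \dee I_k \wedge \dee\varphi_k + \sum_k \dee\beta_k \wedge \dee I_k = \sum_k \dee I_k \wedge \dee(\varphi_k - \beta_k).
\]
So $(I_k, \varphi_k - \beta_k)$ are action-angle variables on all of $W_\delta \setminus X_0$.

Finally, by lemma~\ref{thm:lutz} the boundary of $W_\delta$ is $S^*T^n$, and $\omega$ is exact on $W_\delta$. By (F2) this manifold is diffeomorphic to $T^n \times D^n$, and by lemma~\ref{thm:filling} it is homotopy equivalent to $X_0$. Together with theorem~\ref{thm:homeo} this proves our main result.

\begin{theorem} {\em Absence of monopoles} \label{thm:main}
Let $n \ge 3$ and let $X_0$ be an isolated isotropic singular fibre in the sense of definition~\ref{def:isolated}. Then $X_0$ has arbitrarily small compact saturated neighbourhoods $W$ with the following properties.
\begin{enumerate}
\item The Chern class of the torus bundle $W \setminus X_0$ is zero.
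\item There are global action-angle variables on $W \setminus X_0$. They identify it with
\[
   \{ I \in \R^n : 0 < |I| \le \delta \} \times T^n, \qquad \omega = \sum_k \dee I_k \wedge \dee\theta_k ,
\]
and the actions extend to a homeomorphism of the base across the critical value.
\item $W$ is diffeomorphic to $T^n \times D^n$, and $X_0$ is homotopy equivalent to $T^n$.
\end{enumerate}
\end{theorem}

For example, no symplectic form near the singular fibre of \eqref{eqn:hopf} makes the regular fibres Lagrangian. For such a form the tori $\{z\} \times T^2$ with $z \ne 0$ would be isotropic, and by continuity so would the singular fibre.

The theorem also has a global consequence. In dimension four a K3 surface fibres over the sphere with 24 isolated singular fibres. Nothing of this kind exists in higher dimensions.

\begin{corollary}
Let $F$ be a map from a closed symplectic manifold $M$ of dimension $2n \ge 6$ onto a closed connected $n$-manifold $N$. Suppose that $F$ is a smooth fibration with connected Lagrangian fibres except over finitely many points, and that in analytic charts it has an isolated isotropic singular fibre over each of these. Then the integral affine structure extends to all of $N$, the group $\pi_1(M)$ is infinite, and $\chi(M) = 0$.
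\end{corollary}

\begin{proof}
The actions of theorem~\ref{thm:main} provide the missing affine charts. The developing map is then a local homeomorphism from the universal cover of $N$ to $\R^n$, so this cover is not compact and $\pi_1(N)$ is infinite. Loops in $N$ can be moved off the critical values and lifted, so $\pi_1(M)$ maps onto $\pi_1(N)$. The manifold $M$ is glued from a torus bundle and copies of $T^n \times D^n$ along torus bundles, and all of these have Euler characteristic zero.
\end{proof}

It remains to show that isotropy cannot be dropped, even for analytic integrals. We close the model \eqref{eqn:model} at its outer end instead of its inner end, and then turn the base inside out.

\begin{theorem} {\em Monopoles with a non-isotropic fibre} \label{thm:example}
For every $c \in \Z^3$ there is a real-analytic integrable system with three degrees of freedom and an isolated singular fibre around which the Chern class is $c$. The singular fibre is a union of six symplectic 4-manifolds.
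\end{theorem}

\begin{proof}
We apply the symplectic cut \cite{lerman95} to $M_c$ along the faces of the cube $\Pi = [-1,1]^3$. That is, we reduce $M_c \times \C^6$ by the action of $T^6$ generated by the functions
\[
   \pm I_k + \tfrac12 |z_{k,\pm}|^2, \qquad k = 1,2,3,
\]
at the level where they all equal $1$. On this level $z_{k,+}$ and $z_{k,-}$ never vanish together, and $T^3$ acts freely on $M_c$. So the action is free and the quotient $N_c$ is a real-analytic symplectic manifold. The map $I$ descends to a proper analytic map $N_c \to \Pi \setminus \{0\}$ with commuting components and connected fibres. Over the interior of $\Pi$ it is the original fibration. The preimage $X_0$ of $\partial\Pi$ is compact and connected, and it is the union of the six symplectic submanifolds $z_{k,\pm} = 0$.

On the shell $A = \{ I \in \Pi : \max_k |I_k| > 2/3 \}$ define
\[
   \Phi(I) = g(I) \, I, \qquad g(I) = \prod_k (1 - I_k^2).
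\]
This map sends $\partial\Pi$ to the origin. On $A \setminus \partial\Pi$ it preserves every ray from the origin, and the radial derivative of $|\Phi|$ is
\[
   g + \sum_k I_k \frac{\partial g}{\partial I_k} = g \Bigl( 1 - \sum_k \frac{2 I_k^2}{1 - I_k^2} \Bigr) < 0,
\]
because one term of the last sum exceeds $8/5$. Hence $\Phi$ is a diffeomorphism from $A \setminus \partial\Pi$ onto a punctured neighbourhood of the origin.

Let $F = \Phi \circ I$ on $I^{-1}(A)$, restricted to the preimage of a small ball. It is analytic and proper, its components commute, $F^{-1}(0) = X_0$, and it is a Lagrangian fibration elsewhere. Since $\Phi$ preserves rays, the bundle over a small sphere has Chern class $c$.
\end{proof}

The two theorems fit together through lemma~\ref{thm:limit}. In the example the actions have no limit at the critical value, and their set of accumulation points is the whole boundary of the cube.

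Subanalyticity was used only to obtain the retraction \eqref{eqn:retract} and lemmas~\ref{thm:primitive} and~\ref{thm:limit}. We do not know whether it can be omitted. We also leave open the related question for $n \ge 4$, whether a non-isolated stratum of critical values of codimension three can carry a Chern class. In that case there is no compact contact boundary to which (F1) could be applied.

\appendix

\section{Two degrees of freedom}

For comparison we recall the classical case $n = 2$, in which theorem~\ref{thm:main} fails. Near a focus-focus point the integrals can be taken to be
\[
   j = x_1 y_2 - x_2 y_1, \qquad h = x_1 y_1 + x_2 y_2 .
\]
If the fibre contains one such point it is a pinched torus. It is isotropic and lies over an isolated critical value. With $w = h + {\rm i} j$ and a suitable orientation of the cycles, the actions are \cite{vungoc03}
\[
   I_1 = j, \qquad 2\pi I_2 = S(h,j) - {\rm Re}\,(w \log w - w),
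\]
where $S$ is smooth and can be normalised by $S(0,0) = 0$.

Each branch of $(I_1,I_2)$ tends to zero at the origin, as in lemma~\ref{thm:limit}. But the punctured disc is not simply connected, and one turn around the origin replaces $I_2$ by $I_2 + I_1$. So there is no single-valued action map to which the argument of theorem~\ref{thm:homeo} could be applied. The singular fibre has Euler characteristic $1$ and is not homotopy equivalent to a torus.

\end{document}
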